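# Symplectic minimizers of the mean width

Claude

*Autonomous unpublished manuscript*

**Abstract.** Ahn and Kerman proved that toric convex bodies are critical points of the mean width under symplectomorphisms, and they proposed two conjectures about minimality. We prove the linear conjecture and characterize all linear minimizers. We disprove both implications of the nonlinear conjecture. We show that a polydisk is a $C^0$-local minimizer under a sharp condition on its radii, and that the stability of an ellipsoid is governed by Diophantine approximation.

## 1. Introduction

Identify $\mathbb R^{2n}$ with $\mathbb C^n$, let $J$ be multiplication by $i$, and let $B$ be the unit ball. For a compact set $X$ put
$$h_X(u)=\max_{x\in X}\langle x,u\rangle,\qquad M(X)=2\int_{S^{2n-1}}h_X\,d\sigma ,$$
where $\sigma$ is the uniform probability measure. Write $\phi_H^t$ for the flow of $J\nabla H$, cutting off $H$ far away when necessary. A *rigid motion* is a unitary map followed by a translation.

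A convex body $K$ is

- *toric* if it is invariant under the standard action of $\mathbb T^n$;
- *critical* if $\frac{d}{dt}\big|_0M(\phi^tK)=0$ for every smooth path of symplectomorphisms with $\phi^0=\mathrm{id}$;
- a *global minimizer* if $M(\phi K)\ge M(K)$ for every symplectomorphism $\phi$ of $\mathbb C^n$.

### Previous results

Balls are global minimizers by Urysohn's inequality. Minimizers under $\mathrm{SL}$ were characterized by Green [Gr] in the plane and by Giannopoulos and Milman [GM] in general.

Ahn and Kerman [AK1, Theorems 1.3 and 1.4] proved that toric convex bodies are critical, and that they are *local* minimizers under $\mathrm{Sp}(2n)$. They conjectured global minimality under $\mathrm{Sp}(2n)$ [AK1, Conjecture 1.6], noting that this was open even for ellipsoids and polydisks in $\mathbb R^4$.

In [AK2] they found further local linear minimizers among products of balls. They also conjectured that the global minimizers are exactly the unitary images of toric bodies [AK2, Conjecture 3.8]. To my knowledge, no body other than the ball was known to be a local minimizer under nonlinear symplectomorphisms.

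### New results

**Theorem A.** For a convex body $K\subset\mathbb C^n$ the following are equivalent.

1. $M(SK)\ge M(K)$ for all $S\in \mathrm{Sp}(2n)$.
2. The identity is a critical point of $S\mapsto M(SK)$ on $\mathrm{Sp}(2n)$.
3. $\int h_K(u)\,u_ju_k\,d\sigma=0$ for all $j,k$, where the $u_j$ are the complex coordinates of $u$.

In this case equality holds in (1) only for $S\in \mathrm U(n)$. The conditions hold whenever $\zeta K=K$ for some unit complex number $\zeta\neq\pm1$. In particular they hold for all toric bodies.

This proves Conjecture 1.6 and solves Problem 1.2 of [AK1]. The next two theorems determine the nature of the nonlinear critical point for polydisks and ellipsoids.

**Theorem B.** Let $P=\{|z_j|\le r_j\text{ for all }j\}$ and $L=\{|z_j|=r_j\text{ for all }j\}$.

(a) Suppose that
$$\frac1{r_j}+\frac1{r_k}>\frac{\pi}{4r_i}\quad\text{for all distinct }i,j,k. \tag{$*$}$$
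This is no restriction if $n\le2$. Then there is $\varepsilon>0$ such that $M(\phi P)\ge M(P)$ for every symplectomorphism $\phi$ with $\sup_L|\phi-\mathrm{id}|\le\varepsilon$. Equality holds only if $\phi P$ is the image of $P$ under a rigid motion.

(b) If the opposite strict inequality holds for some triple, then there is $H$ with $M(\phi_H^tP)<M(P)$ for all small $t\ne0$.

For $E_\omega=\{\sum\omega_j|z_j|^2\le1\}$ let $\mathcal Q(H)=\frac{d^2}{dt^2}\big|_0M(\phi^t_HE_\omega)$. Call $E_\omega$ *stable* if $\mathcal Q\ge0$. Its *index* is the supremum of the dimensions of subspaces on which $\mathcal Q$ is negative definite. Put
$$E(a)=\{|z_1|^2+|z_2|^2/a\le1\},\qquad \nu(a)=\liminf_{k\to\infty}\ k\cdot\min\{ka-p:\ p\in\mathbb Z,\ p<ka\}.$$

**Theorem C.**

(a) For $n\ge2$, the ellipsoid $E_\omega$ is unstable if $\max\omega_j>2\min\omega_j$. It has infinite index for almost every $\omega$.

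(b) For $a>1$, the index of $E(a)$ is infinite if $\nu(a)<5\frac{\sqrt a-1}{\sqrt a+1}$, and finite if $\nu(a)>5\frac{\sqrt a-1}{\sqrt a+1}$.

(c) The set of $a\ge1$ for which $E(a)$ is stable is a closed subset of $[1,2]$ of measure zero and Hausdorff dimension one. It contains $1+1/j$ for every integer $j\ge1$.

So the second variation in [AK1, Question 1.8] can be negative, even arbitrarily near the ball.

**Theorem D.** Both implications of [AK2, Conjecture 3.8] are false.

(a) For $n\ge2$, the toric global minimizers form a closed nowhere dense subset of the toric convex bodies, in the Hausdorff metric.

(b) There is a global minimizer in $\mathbb R^4$ that is not the image of a toric body under any rigid motion.

That *some* toric bodies are not global minimizers already follows from known embeddings. By [MS], $E(4)$ embeds in every ball of radius greater than $\sqrt2$, while $M(E(4))=28/9>2\sqrt2$. The content of (a) is that this failure is generic.

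**Proposition E.**

(a) A convex body with smooth boundary is critical if and only if its Gauss curvature is constant along each characteristic of its boundary.

(b) Let $\mathbb R^{2n}=\bigoplus V_l$ be an orthogonal decomposition, and let $K$ be a product of round balls in the $V_l$. If some $V_l$ is not a complex subspace, then $K$ is not critical.

Part (b) answers [AK1, Question 1.13] on the Lagrangian bidisk. It also proves [AK2, Claim 3.13], which was verified there for the bidisk and for products with a one-dimensional factor.

We do not treat the borderline cases of Theorems B and C(b). Nor do we decide whether any non-round toric body is a global minimizer.

**Notation.** Let $g$ be a standard Gaussian vector in $\mathbb R^{2n}$. Then $W(X)=\mathbb E\,h_X(g)$ is a fixed positive multiple of $M(X)$. For almost every $u$, the function $\langle u,\cdot\rangle$ has a unique maximizer on $K$, namely $x_K(u)=\nabla h_K(u)$.

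## 2. The first variation and the linear problem

**Lemma 1.** Let $K$ be a convex body, and let $\phi^t$ be a smooth path of diffeomorphisms with $\phi^0=\mathrm{id}$ and initial velocity $V$. Then
$$\frac d{dt}\Big|_0M(\phi^tK)=2\int\langle u,V(x_K(u))\rangle\,d\sigma .$$

*Proof.* Let $x_t$ maximize $\langle u,\phi^t(\cdot)\rangle$ on $K$. Then
$$\langle u,\phi^tx_0-x_0\rangle\le h_{\phi^tK}(u)-h_K(u)\le\langle u,\phi^tx_t-x_t\rangle .$$
When $x_0$ is unique, $x_t\to x_0$. Divide by $t$ and use dominated convergence. ∎

**Proof of Theorem A.** We adapt the trace argument of [GM]. Let $A=\int x_K(u)u^T d\sigma$, so that $M(K)=2\operatorname{tr}A$. The matrix $A$ is a positive multiple of $\mathbb E[\nabla h_K(g)g^T]$. Gaussian integration by parts gives
$$\mathbb E[\nabla h_K(g)g^T]=\mathbb E[D^2h_K(g)]=\mathbb E[h_K(g)(gg^T-I)].\tag{1}$$
The middle term is the integral of the Gaussian density against the positive semidefinite matrix measure $D^2h_K$. Hence $A$ is symmetric and positive semidefinite. If $\langle Ae,e\rangle=0$ with $e\ne0$, then $\partial_e^2h_K=0$, so $h_K(e)+h_K(-e)=0$. This is impossible for a body. Thus $A$ is positive definite.

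Let $\mathfrak p\subset\mathfrak{sp}(2n)$ be the space of symmetric matrices that anticommute with $J$. These matrices are traceless, and their quadratic forms are exactly the real parts of the complex quadratic forms. By (1), condition 3 therefore says that $\operatorname{tr}(XA)=0$ for all $X\in\mathfrak p$. Equivalently, $AJ=JA$. By Lemma 1, $\frac d{dt}\big|_0M(e^{tX}K)=2\operatorname{tr}(XA)$. Hence $1\Rightarrow2\Rightarrow3$.

Now assume $AJ=JA$. By polar decomposition it suffices to consider symmetric positive definite $S\in\mathrm{Sp}(2n)$. Then $J^{-1}SJ=S^{-1}$, so $\operatorname{tr}(SA)=\operatorname{tr}(S^{-1}A)$. Since $h_{SK}(u)\ge\langle u,Sx_K(u)\rangle$,
$$M(SK)\ge2\operatorname{tr}(SA)=M(K)+\operatorname{tr}\big((S+S^{-1}-2I)A\big).$$
The last trace is positive unless $S=I$.

Finally, if $\zeta K=K$, then each integral in condition 3 equals $\zeta^2$ times itself, so it vanishes. ∎

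**Proof of Proposition E.** (a) The initial velocity of a symplectic path has the form $J\nabla H$. Let $\mathbf n$ be the outer unit normal, $\kappa$ the Gauss curvature, and $\xi=J\mathbf n$ the characteristic field. Since $J\nabla G$ is divergence free, $\int_{\partial K}\xi G=0$ for every $G$. By Lemma 1 and the area formula for the Gauss map, the first variation is a positive multiple of
$$\int_{\partial K}\kappa\langle \mathbf n,J\nabla H\rangle=-\int_{\partial K}\kappa\,\xi H=\int_{\partial K}H\,\xi\kappa .$$
This vanishes for all $H$ exactly when $\xi\kappa=0$.

(b) Center the balls at $0$, let $r_l$ be their radii, and use subscripts for components in $V_l$. Under $\sigma$, the components $x_l=r_lu_l/|u_l|$ of $x_K(u)$ are uniform on spheres. They are independent of each other and of the norms $|u_l|$. Suppose $V_1$ is not complex. Put
$$c_l=\frac1{r_l}\int|u_l|\,d\sigma,\qquad \eta(x)=\sum_{l\ne1}c_l\langle x_l,Jx_1\rangle,\qquad H=\tfrac12(|x_1|^2-r_1^2)\,\eta .$$
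At $x_K(u)$ we have $\nabla H=\eta x_1$. So the first variation equals
$$2\,\mathbb E\eta^2=2\sum_{l\neq1}c_l^2\,\mathbb E\langle x_l,Jx_1\rangle^2 .$$
This is positive because $JV_1\not\subset V_1$. ∎

## 3. Polydisks

Use the coordinates $\theta_j=\arg z_j$ and $p_j=(|z_j|^2-r_j^2)/2$. They identify a neighborhood of $L$ with a neighborhood of the zero section of $T^*\mathbb T^n$. The graph of $df$ consists of the points
$$z_f(\theta)=(R_je^{i\theta_j})_j,\qquad R_j=\sqrt{r_j^2+2\partial_jf}=r_j+\frac{\partial_jf}{r_j}-\frac{(\partial_jf)^2}{2r_j^3}+O(|\nabla f|^3).\tag2$$
Integrals over $\mathbb T^n$ use the Haar probability measure.

Write $g_j=\rho_je^{i\alpha_j}$. The variables $\rho_j,\alpha_j$ are independent, $\alpha$ is uniform, and
$$\mathbb E\rho_j=\mathbb E\rho_j^{-1}=\mu:=\sqrt{\pi/2},\qquad\mathbb E\rho_j^2=2 .$$
Put $F=\sum_j\rho_j\partial_jf/r_j$. For $m\in\mathbb Z^n$ put
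$$D_\rho(m)=\sum_k\frac{m_k^2}{\rho_kr_k},\qquad Q(m)=\mathbb E\Big[D_\rho(m)\Big(\sum_j\frac{\rho_jm_j}{r_j}\Big)^2\Big]-\mu\sum_j\frac{m_j^2}{r_j^3}.$$

### 3.1 The second variation

As in Oh's work on the volume of product tori [Oh], the second variation is diagonal in Fourier modes.

**Lemma 2.** If $f$ is smooth and $H=-f(\theta)$ near $L$, then
$$W(\phi_H^tP)=W(P)+\frac{t^2}2\sum_mQ(m)|\hat f(m)|^2+o(t^2).$$

*Proof.* Fix $g$ with all $\rho_j>0$, and let $x=x_P(g)$. For small $t$, the maximizer of $\langle g,\phi_H^tz\rangle$ on $P$ is close to $x$. It lies on $L$, because the gradient in each variable $z_j$ is nonzero. Since $\phi^t_HL$ is the graph of $t\,df$, we must maximize over small $\delta$ the expression
$$\sum\rho_jr_j+tF(\alpha+\delta)-\frac{t^2}2\sum\frac{\rho_j(\partial_jf(\alpha))^2}{r_j^3}-\frac12\sum\rho_jr_j\delta_j^2+O\big((|t|+|\delta|)^3\big).$$
This gives
$$h_{\phi_H^tP}(g)=h_P(g)+tF(\alpha)+\frac{t^2}{2}\Big[\sum_k\frac{(\partial_kF)^2}{\rho_kr_k}-\sum_j\frac{\rho_j(\partial_jf)^2}{r_j^3}\Big](\alpha)+o(t^2).$$

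To justify taking expectations, note that for all $z\in P$
$$\langle g,z-x\rangle\le-\sum\frac{\rho_j}{2r_j}|z_j-x_j|^2,\qquad |\langle g,\phi_H^tz-z\rangle-tF(\alpha)|\le C|g|\,(|t||z-x|+t^2).$$
Hence $|h_{\phi_H^tP}(g)-h_P(g)-tF(\alpha)|\le Ct^2|g|^2\sum\rho_j^{-1}$, which is integrable. Dominated convergence and Parseval's identity finish the proof. ∎

Let $\mathcal R=\{0,\pm e_j,\ e_j-e_k\}$. These are the frequencies of rigid motions.

**Lemma 3.** For distinct $i,j,k$,
$$Q(e_i-e_j-e_k)=\frac{\mu}{r_jr_k}\Big(\frac4{r_j}+\frac4{r_k}-\frac\pi{r_i}\Big).$$
If $(*)$ holds, then $Q(m)>0$ for all $m\notin\mathcal R$.

*Proof.* Discard the indices with $m_j=0$, which contribute nothing. Put
$$x_j=m_j/r_j,\quad y_j=|x_j|,\quad \xi=\sum_j x_j,\quad \xi_k=\xi-x_k,\quad v_k=\sum_{j\ne k}x_j^2 .$$
The moments of the $\rho_j$ give
$$\frac{Q(m)}\mu=\sum_k|m_k|\,y_k\big(T_k+x_k^2-r_k^{-2}\big),\qquad T_k=2x_k\xi_k+\frac\pi2\xi_k^2+\frac{4-\pi}2v_k .\tag3$$
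We have $T_k\ge-\frac2\pi x_k^2$. If $|m_k|\ge2$, then $x_k^2-r_k^{-2}\ge\frac34x_k^2$, so the $k$-th term of (3) is positive and exceeds $y_kT_k$. If $|m_k|=1$, the term equals $y_kT_k$. Thus
$$Q(m)/\mu\ge q:=\sum_k y_kT_k,$$
with equality exactly when all $|m_k|=1$.

Let $I_\pm=\{j:\pm x_j>0\}$. In the expansion of $q$, a pair of equal sign contributes $4y_jy_k(y_j+y_k)$, and a pair of opposite sign contributes $0$. A triple contributes $3\pi y_iy_jy_k$ if its signs agree, and $-\pi y_iy_jy_k$ otherwise. Therefore
$$q=\sum_{\pm}\ \sum_{\substack{j,k\in I_\pm\\ j<k}}y_jy_k\big[(4-\pi)(y_j+y_k)\pm\pi\xi\big].\tag4$$
This gives the stated formula. It also proves the positivity claim when there are at most two indices.

Suppose there are at least three indices. If all terms of (3) are positive, we are done. Otherwise, after relabeling, rescaling $r$ and possibly replacing $m$ by $-m$, we have $m_1=x_1=1$ and $T_1\le0$. By $(*)$, we then have $y_j+y_k>\pi/4$ for all $j\ne k$. We show that $q>0$.

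Put $t=1-\xi$. The inequality $T_1\le0$ reads $(4-\pi)v_1\le t(4-\pi t)$. It implies
$$0<t<4/\pi,\qquad y_j<2\ \text{ for all }j,\qquad \pi\xi\ge(4-\pi)(v_1/t-1).$$
Since $v_1\ge\frac12(y_2+y_3)^2>\pi^2/32$, we get $v_1/t>\pi^3/128>1-\pi/4$. Hence every $I_+$ bracket in (4) is positive. Every $I_-$ bracket exceeds $-\pi d$, where $d=\pi/4-t$. Some pair has equal signs, so $q>0$ if $d\le0$ or $|I_-|\le1$.

In the remaining case, let $s$ and $s'$ be the first and second elementary symmetric functions of the $y_j$ with $j\in I_+\setminus\{1\}$. Then $t+s=\sum_{I_-}y_j>\pi/4$, so $s>d>0$. Also $s^2/2\le s+s'$, because $y_j<2$. Since $\xi=1-\pi/4+d$, the $I_+$ sum in (4) is at least $(4-\pi^2/4)s+\pi d(s+s')$. The $I_-$ sum is at least $-\frac\pi2d(t+s)^2$. Hence
$$q\ge\Big(4-\frac{\pi^2}4\Big)s-\frac\pi2(dt^2+2dts)\ge s\Big(4-\frac{\pi^2}4-\frac\pi2(t+d)^2\Big)=s\Big(4-\frac{\pi^2}4-\frac{\pi^3}{32}\Big)>0 .\qquad∎$$

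Taking $f=\cos(\theta_i-\theta_j-\theta_k)$ in Lemma 2 now proves Theorem B(b).

### 3.2 An estimate without second derivatives

Let $\mathcal F$ be the space of real trigonometric polynomials with frequencies in $\mathcal R\setminus\{0\}$. Give it the $L^2$ norm, and let $\Pi$ be the orthogonal projection onto it.

**Lemma 4.** Assume $(*)$. There are $\varepsilon_0,c,C>0$ with the following property. If $f$ is Lipschitz, $\|\nabla f\|_\infty\le\varepsilon_0$, and a compact set $X$ contains $z_f(\theta)$ for almost every $\theta$, then
$$W(X)-W(P)\ge c\|\nabla f\|_2^2-C\|\Pi f\|_2^2 .$$

*Proof.* For $\Lambda\ge2$, let $a_\rho(m)=\min(D_\rho(m),\Lambda)$ if $\rho\in[\Lambda^{-1},\Lambda]^n$, and $a_\rho(m)=0$ otherwise. Define $Q_\Lambda$ like $Q$, with $a_\rho$ in place of $D_\rho$. Restricting the expectation to $\rho\in[1,2]^n$ gives
$$Q_\Lambda(m)\ge\big(c_1\min(c_1|m|^2,\Lambda)-C_1\big)|m|^2,$$
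with $c_1,C_1>0$ independent of $\Lambda$. Also $Q_\Lambda(m)\uparrow Q(m)$ for each $m$. By Lemma 3 we can therefore fix $\Lambda$ and $c>0$ such that $Q_\Lambda(m)\ge4c|m|^2$ for all $m\notin\mathcal R$.

Fix $\rho$, and define $\chi$ by $\hat\chi=a_\rho\hat F$. Either $\chi=0$, or $\chi-\Lambda F$ is a trigonometric polynomial of bounded degree. So $\chi$ is real, has mean zero, and satisfies $\|\chi\|_\infty\le C\varepsilon_0$ uniformly in $\rho$.

Give $\mathbb T^n$ the metric $\sum\rho_jr_j\,d\theta_j^2$, whose Laplacian has symbol $-D_\rho$. There is a random pair $(\alpha,\theta)$, with $\alpha$ uniform and $\theta$ of density $1+\chi$, such that
$$\mathbb E\operatorname{dist}(\alpha,\theta)^2\le\frac1{1-\|\chi\|_\infty}\sum_{m\ne0}\frac{|\hat\chi(m)|^2}{D_\rho(m)}\le(1+C\varepsilon_0)\sum_m a_\rho(m)|\hat F(m)|^2 .\tag5$$
For smooth $\chi$ this is the Dacorogna–Moser construction [DM]. Solve $\Delta\psi=-\chi$ and follow the field $\nabla\psi/(1+t\chi)$ for $0\le t\le1$. The density at time $t$ is $1+t\chi$, so the mean squared displacement is at most $\int_0^1\!\int|\nabla\psi|^2/(1+t\chi)$. For bounded $\chi$, mollify and take a weak limit of the joint laws.

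Almost surely $z_f(\theta)\in X$, and so
$$h_X(\rho e^{i\alpha})\ge\sum\rho_jR_j(\theta)\cos(\theta_j-\alpha_j)\ge\sum\rho_jR_j(\theta)-\frac{1+C\varepsilon_0}2\operatorname{dist}(\alpha,\theta)^2 .$$
Average this using (2), (5) and $\int\chi F=\sum a_\rho|\hat F|^2$. The result is
$$\int h_X(\rho e^{i\alpha})\,d\alpha\ge\sum\rho_jr_j+\frac12\sum_m a_\rho|\hat F|^2-\frac12\sum_j\frac{\rho_j\|\partial_jf\|_2^2}{r_j^3}-C\varepsilon_0(1+|\rho|)\|\nabla f\|_2^2 .$$
Taking the expectation in $\rho$ gives
$$W(X)-W(P)\ge\frac12\sum_m Q_\Lambda(m)|\hat f(m)|^2-C\varepsilon_0\|\nabla f\|_2^2 .$$
Now choose $\varepsilon_0$ small. ∎

### 3.3 Proof of Theorem B(a)

We use the graph selector theorem of Amorim, Oh and Oliveira dos Santos [AOS, Theorem 1.2]:

> If $Z$ is a closed orientable manifold and $\mathcal L\subset T^*Z$ is a closed embedded exact Lagrangian, then there is a Lipschitz function $f$ on $Z$ with $(z,df(z))\in\mathcal L$ for almost every $z$.

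We apply it with parameters, in order to remove the term $\Pi f$ by a rigid motion.

Each $b\in\mathcal F$ is the restriction to $L$ of a unique real polynomial $H_b$ in the span of $z_j$, $\bar z_j$ and $z_j\bar z_k$ ($j\ne k$). The time-one map $\gamma_b$ of $-H_b$ is a rigid motion. Let $\delta$ be small and put $\varepsilon=\delta^2$. If $\sup_L|\phi-\mathrm{id}|\le\varepsilon$ and $\|b\|\le2\delta$, then
$$\gamma_b\phi(L)\subset\{(\theta,p):\ |p-\nabla b(\theta)|\le C\delta^2\},\tag6$$
where $C$ does not depend on $\phi$.

The Lagrangian embeddings $\gamma_b\phi|_L$ are exact in $T^*\mathbb T^n$. Indeed $p\,d\theta=\lambda-\frac12\sum r_j^2d\theta_j$, where $\lambda=\frac12\sum|z_j|^2d\theta_j$. Symplectomorphisms of $\mathbb C^n$ preserve the periods of $\lambda$. Maps close to the inclusion of $L$ preserve the periods of $d\theta_j$.

Embed the ball $\mathcal B=\{\|b\|\le\delta\}$ in a torus $\mathbb T^d$, where $d=\dim\mathcal F$. Choose a smooth map $\beta:\mathbb T^d\to\{\|b\|\le2\delta\}$ that is the identity on $\mathcal B$. Put $\iota(x,\tau)=\gamma_{\beta(\tau)}\phi(x)$. By exactness, $\iota^*(p\,d\theta)=dS-\eta\cdot d\tau$ on $L\times\mathbb T^d$ for some smooth $S$ and $\eta$. Then
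$$(x,\tau)\mapsto(\iota(x,\tau),\tau,\eta(x,\tau))$$
is an exact Lagrangian embedding into $T^*(\mathbb T^n\times\mathbb T^d)$. Let $f$ be a graph selector for it, and write $f_b=f(\cdot,b)$.

By Fubini's theorem, almost every $b\in\mathcal B$ is *good*, meaning that $z_{f_b}(\theta)\in\gamma_b\phi(L)$ for almost every $\theta$. For good $b$ and small $\delta$, (6) gives
$$\|\nabla f_b\|_\infty\le\varepsilon_0,\qquad\|b-\Pi f_b\|\le\delta .$$
By continuity the second bound holds on all of $\mathcal B$. Brouwer's theorem, applied to $b\mapsto b-\Pi f_b$, gives $b_0$ with $\Pi f_{b_0}=0$. Choose good $b_i\to b_0$. Lemma 4, applied to $X=\gamma_{b_i}\phi(P)$, yields
$$W(\phi P)-W(P)\ge c\limsup_i\|\nabla f_{b_i}\|_2^2\ge0 .$$

Suppose equality holds. Then $\nabla f_{b_i}\to0$ almost everywhere along a subsequence, so $X_0=\gamma_{b_0}\phi(P)$ contains $L$. Hence $h_{X_0}\ge h_L=h_P$. The integrals agree, so $h_{X_0}=h_P$ and $X_0\subset P$. Since $X_0$ is compact and has the volume of $P$, we get $X_0=P$. ∎

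## 4. Ellipsoids

### 4.1 The second variation

Let $N=2n$ and $\Omega=\operatorname{diag}(\omega_j)$, and use the coordinates $y=\Omega^{1/2}z$. The ellipsoid becomes the unit ball, and the Hamiltonian field becomes $V=J\Omega\nabla H$. On the unit sphere put
$$q=\sum\omega_j|y_j|^2,\qquad w=q^{-(N+1)/2}.$$
Substituting $g=\Omega^{1/2}v$ in the Gaussian integral gives $M(X)=c_\omega\int h_{\Omega^{1/2}X}\,w\,d\sigma$, with $c_\omega>0$.

**Lemma 5.** Let $f=\sum\omega_j\partial_{\theta_j}H$ and $\tilde f=\sum\omega_j^2\partial_{\theta_j}H$. With $\nabla f$ denoting the spherical gradient,
$$\mathcal Q(H)=c_\omega\int\Big(|\nabla f|^2+2f^2-(N+1)\frac{f\tilde f}q\Big)w\,d\sigma .$$

*Proof.* Let $\varrho_t$ be the radial function of $\phi^t_HB$, and let dots denote derivatives at $t=0$. Then $\dot\varrho=\langle V,y\rangle=-f$. Expanding $h_t(v)=\max_y\varrho_t(y)\langle y,v\rangle$ gives $\ddot h=\ddot\varrho+|\nabla f|^2$.

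Extend $w$ smoothly so that it is $0$-homogeneous near the sphere. Since $V$ is divergence free, $\int_{\phi_H^tB}w=\int_Bw\circ\phi_H^t$. Differentiate twice, and apply the divergence theorem on the right:
$$\int\big(\ddot\varrho+(N-1)f^2\big)w\,d\sigma=-\int f\,(Vw)\,d\sigma .$$
On the sphere $\nabla w=-(N+1)w\,(\Omega y/q-y)$, so $Vw=(N+1)w\,(\tilde f/q-f)$. The formula follows. ∎

Decompose $H=\sum H_m$ into weights of the torus action, so that $f_m=i(m\cdot\omega)H_m$. Then $\mathcal Q(H)=c_\omega\sum_{m\cdot\omega\ne0}\mathcal Q_m(f_m)$, where
$$\mathcal Q_m(f)=\int\Big(|\nabla f|^2+2|f|^2-(N+1)\lambda_m\frac{|f|^2}q\Big)w\,d\sigma,\qquad\lambda_m=\frac{\sum m_j\omega_j^2}{\sum m_j\omega_j}.\tag7$$
When $m\cdot\omega\neq0$, every smooth function of weight $m$ occurs as $f_m$. Each $\mathcal Q_m$ has finite index by Rellich's theorem.

Let $Y=\prod|y_j|^{|m_j|}e^{im_j\theta_j}$. This is a harmonic polynomial of degree $d=\sum|m_j|$. Put $\ell=\sum|m_j|\omega_j$ and $\gamma_m=\lambda_m-\ell$. From $\Delta Y=-d(d+N-2)Y$ on the sphere and the formula for $\nabla w$, we get
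$$-w^{-1}\operatorname{div}(w\nabla Y)+2Y=\big[(d-1)(d-2)+(N+1)\ell/q\big]Y .$$
For torus-invariant $\chi$, integration by parts then gives
$$\mathcal Q_m(Y\chi)=\int\Big(|\nabla\chi|^2+\Big[(d-1)(d-2)-\frac{(N+1)\gamma_m}q\Big]|\chi|^2\Big)|Y|^2w\,d\sigma.\tag8$$
The functions $Y\chi$ are $H^1$-dense among functions of weight $m$, because the zero set of $Y$ has codimension two. So $\mathcal Q_m\ge0$ whenever the square bracket in (8) is nonnegative. This holds in particular if $\gamma_m\le0$.

### 4.2 Proof of Theorem C

After scaling and relabeling, let $\omega_1=a>\omega_2=1$. For $n=2$ this is $E(a)$ up to scale. For $m=ke_1-pe_2$ with $k,p\ge1$ and $\delta=ka-p\neq0$,
$$\lambda_m=a+1+\frac{a(p-k)}\delta,\qquad\gamma_m=\frac{a(p-k)}\delta-(k-1)a-(p-1).\tag9$$

**Long ellipsoids.** Suppose $a=\max\omega_j>2$ and $1=\min\omega_j$. Take $k=1$ and $p=\lceil a\rceil-1\ge2$. Then
$$\gamma_m=\frac{p(p-1)}{a-p}\ge p(p-1)=(d-1)(d-2).$$
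By (8), and since $w/q$ is a decreasing function of $q$,
$$\mathcal Q_m(Y)\le p(p-1)\int(q-N-1)|Y|^2\frac wq\,d\sigma\le C\int(q-N-1)|Y|^2d\sigma$$
for some $C>0$. The mean of $q$ with respect to $|Y|^2d\sigma$ is
$$\frac{\sum\omega_j(|m_j|+1)}{d+n}\le\frac{na+p+1}{p+1+n}<n+1 .$$
Hence $\mathcal Q_m(Y)<0$.

**Near resonances.** Suppose $\nu(a)<\infty$. Choose pairs $(k,p)$ with $k\to\infty$, $\delta>0$ and $k\delta\to\nu(a)$. Let $\chi\ne0$ be real, invariant, and supported away from the coordinate hyperplanes. By (7) and (9),
$$k^{-2}\mathcal Q_m(\chi e^{im\cdot\theta})\longrightarrow\int\Big(\frac1{|y_1|^2}+\frac{a^2}{|y_2|^2}-\frac{(N+1)a(a-1)}{\nu(a)\,q}\Big)\chi^2w\,d\sigma .\tag{10}$$
If $\nu(a)=0$, the limit is $-\infty$ for every such $\chi$, so the index is infinite.

We have $\nu(a)=0$ for almost every $a=[a_0;a_1,\dots]$. Indeed, the convergents $p_i/k_i$ with $i$ even satisfy $0<k_i(k_ia-p_i)<1/a_{i+1}$. By ergodicity of the Gauss map, almost every expansion contains every block $(b,b)$. So the partial quotients of odd index are unbounded. This proves (a).

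**The threshold.** Let $n=2$. If $m_1m_2\ge0$, then $\lambda_m\le\ell$. Together with (9), this shows that $\gamma_m>0$ is possible only if
$$\pm m=(k,-p)\quad\text{with}\quad 1\le k<p<ka.\tag{11}$$
By Cauchy–Schwarz,
$$\min_{S^3}\ q\Big(\frac{k^2}{|y_1|^2}+\frac{p^2}{|y_2|^2}\Big)=(k\sqrt a+p)^2\qquad\text{for real }k,p>0.\tag{12}$$
So the limit (10) is negative for a suitably concentrated $\chi$ as soon as
$$\nu(a)<\nu_*:=\frac{5a(a-1)}{(\sqrt a+a)^2}=5\,\frac{\sqrt a-1}{\sqrt a+1}.$$
The index is then infinite.

Conversely, suppose the index is infinite. Then infinitely many $\mathcal Q_m$ take negative values. Keeping only the angular part of $|\nabla f|^2$ in (7) and using (12), we see that these $m$ satisfy $5\lambda_m>(k\sqrt a+p)^2$. By (9) and (11), $k\to\infty$ and $\delta=O(1/k)$ along them. Hence $p/k\to a$ and $\limsup k\delta\le\nu_*$. So $\nu(a)\le\nu_*$, which proves (b).

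**The stable set.** It is closed by Lemma 5. By the proof of (a), it has measure zero and lies in $[1,2]$. Write $a=1+1/b$ with $b\ge1$. For $m$ as in (11), put $l=p-k\ge1$, so that $\delta=(k-lb)/b>0$.

If $b$ is an integer, then $l/\delta\le lb\le k-1$. So $\gamma_m\le0$, and $E(a)$ is stable.

In general we have $q\ge1$, $(d-1)(d-2)\ge2k^2$ and $\gamma_m\le2k/(b\delta)$. By (8), $\mathcal Q_m\ge0$ if $k\delta\ge5/b$. For $0<c<1$ let
$$\mathrm{Bad}_c=\{b:\ l\,|lb-k|\ge c\text{ for all integers }l\ge1\text{ and }k\}.$$
For $b\in\mathrm{Bad}_c$ we have $k\delta\ge l(k-lb)\ge c$. So $E(1+1/b)$ is stable for all $b\in\mathrm{Bad}_c$ with $b\ge5/c$. The set $\mathrm{Bad}_c$ is invariant under integer translations, and $\sup_c\dim_H\mathrm{Bad}_c=1$ by Jarník's theorem [J]. This proves (c). ∎

## 5. Global minimizers

### 5.1 Proof of Theorem D(a)

For each $\phi$, the function $K\mapsto M(\phi K)-M(K)$ is continuous. So the global minimizers form a closed set. It remains to approximate any toric body $K$ by toric non-minimizers.

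After adding a small ball to $K$, there is a point $x\in\partial K$ with an outer normal $u$ such that both have positive real coordinates. The ellipsoid $E=E_\omega$ with $\omega_j=u_j/(x_j\langle u,x\rangle)$ passes through $x$ with normal $u$.

Fix $\varepsilon>0$. Perturb $\omega$, keeping $x\in\partial E$, so that after relabeling $\omega_1>\omega_2$ and $\nu(\omega_1/\omega_2)=0$. Make the perturbation so small that the new unit normal $u'$ at $x$ satisfies $(1-\varepsilon)h_K(u')<\langle x,u'\rangle$. Let
$$K'=\operatorname{conv}\big((1-\varepsilon)K\cup\{z\in E:\operatorname{dist}(z,\mathbb T^nx)\le\varepsilon\}\big).$$
This toric body is $O(\varepsilon)$-close to $K$. On an invariant open neighborhood $\mathcal N$ of $u'$ in the sphere we have $h_{K'}=h_E$. Hence $K'$ and $E$ coincide in the open cone $U$ over $x_E(\mathcal N)$. By (10), there is $H$ with compact support in $U$ and $\mathcal Q(H)<0$.

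If $v\in\mathcal N$, then $\langle v,\cdot\rangle$ has the same unique maximizer on both bodies, and it lies in $U$. If $v\notin\mathcal N$, all its maximizers on either body lie outside $U$, and hence away from $\operatorname{supp}H$. In both cases
$$h_{\phi_H^tK'}-h_{K'}=h_{\phi_H^tE}-h_E$$
near $v$ for small $t$. By compactness this holds on the whole sphere for small $t$. Thus $M(\phi_H^tK')<M(K')$ for suitable small $t$. ∎

### 5.2 Proof of Theorem D(b)

Let $E=\{2|z_1|^2+|z_2|^2\le1\}$ and $0<r<1$. Let $\mathcal C_r$ be the class of convex bodies $K\subset\mathbb C^2$ such that every neighborhood of $K$ contains an image of $rB$ and an image of $E$ under symplectomorphisms of $\mathbb C^2$. The two images may overlap.

This class is closed under Hausdorff limits and under $K\mapsto\operatorname{conv}\phi(K)$ for symplectomorphisms $\phi$. By Blaschke's selection theorem, $M$ attains its minimum on $\mathcal C_r$, and any body attaining it is a global minimizer. The class and $M$ are invariant under rigid motions. So it suffices to show that no toric body attains the minimum when $r$ is close to $1$.

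**Step 1: every toric $K\in\mathcal C_r$ satisfies**
$$M(K)/2\ge r+(2-o(1))(1-r)^2\quad\text{as }r\to1,\text{ uniformly in }K.\tag{13}$$

Let $\mathbf m(z)=(|z_1|^2,|z_2|^2)$. A *concave toric domain* is the $\mathbf m$-preimage of the region under a convex decreasing curve $\Sigma$ joining the two axes. By Gutt and Hutchings [GH, Theorems 1.1 and 1.14], the quantities
$$c_1=\min_\Sigma(s_1+s_2),\qquad c_2=\max\Big\{\min_\Sigma(2s_1+s_2),\ \min_\Sigma(s_1+2s_2)\Big\}$$
are monotone under symplectic embeddings of such domains. Note that $c_1(rB)=r^2$ and $c_2(E)=1$.

Let $\Delta$ be a point, or a segment of slope $-1$, in the open quadrant, and suppose it misses $\mathbf m(K)$. Since $K$ is toric and convex, $\Delta+\mathbb R^2_{\ge0}$ also misses $\mathbf m(K)$. For large $R$, the body $K$ therefore lies in the interior of the concave toric domain whose curve is the broken line from $(0,R)$ through $\Delta$ to $(R,0)$. This domain must have $c_1\ge r^2$ and $c_2\ge1$.

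Taking $\Delta$ to be a point shows that $rB\subset K$.

Next let $0<\beta<\pi/4$, and let $\Delta$ join $\varrho^2(\sin^2\beta,\cos^2\beta)$ to $\varrho^2(\cos^2\beta,\sin^2\beta)$. If $\Delta$ misses $\mathbf m(K)$, then $1\le c_2\le\varrho^2(1+\sin^2\beta)$. Since $\mathbf m(K)$ is closed, $\Delta$ meets it when $\varrho=(1+\sin^2\beta)^{-1/2}$. So $K$ contains a torus with radii $\varrho(\sin\alpha,\cos\alpha)$ for some $\alpha\in[\beta,\pi/2-\beta]$.

If $u$ has moduli $(\sin\alpha',\cos\alpha')$, then $h_K(u)\ge\varrho\cos(\alpha-\alpha')$. Under $\sigma$, the variable $|u_1|^2$ is uniform on $[0,1]$. Therefore
$$\sigma\{h_K\ge\varrho\cos\beta\}\ge\sin^2(\alpha+\beta)-\sin^2(\alpha-\beta)=\sin2\alpha\sin2\beta\ge\sin^22\beta .$$
Since $\varrho\cos\beta=1-\beta^2+O(\beta^4)$, we get $\sigma\{h_K\ge t\}\ge(4-o(1))(1-t)$ as $t\uparrow1$. Integrating over $r\le t\le1$ and using $h_K\ge r$ gives (13).

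**Step 2: a better competitor.** Let $\psi$ be the time-one map of $H=\operatorname{Re}(z_1^2\bar z_2^3)$. Its equations are
$$\dot z_1=2i\bar z_1z_2^3,\qquad\dot z_2=3iz_1^2\bar z_2^2 .$$
They conserve $G=\frac32|z_1|^2+|z_2|^2$, so the flow is complete. Since $E=\{G+\frac12|z_1|^2\le1\}$,
$$\psi E=\big\{|z|^2+\tfrac12|z_1|^2+\tfrac12|z_1\circ\psi^{-1}|^2\le1\big\}\subset\{G\le1\}.$$
In particular $h_{\psi E}(u)\le(1-|u_1|^2/3)^{1/2}$ on the unit sphere.

The flow fixes $\{z_1=0\}$ pointwise. At $(0,e^{i\theta})$, the linearized equation for $z_1$ has a symmetric real matrix with eigenvalues $\pm2$. Near this circle, the boundary of $\psi E$ is therefore the radial graph of
$$\varrho(v)=1-\tfrac12\langle A_{\arg v_2}v_1,v_1\rangle+O(|v_1|^3),$$
where $A_\theta$ is a symmetric real $2\times2$ matrix with eigenvalues $b_\pm=\frac12(1+e^{\pm4})$.

For small $u_1$ we have $h_{\psi E}(u)=\max_v\varrho(v)(1-\frac12|u-v|^2)$, and the maximizer satisfies $|u-v|=O(|u_1|)$. With $\theta=\arg u_2$, this gives
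$$\begin{aligned}h_{\psi E}(u)&=1-\tfrac12\min_{v_1}\big(\langle A_\theta v_1,v_1\rangle+|u_1-v_1|^2\big)+O(|u_1|^3)\\&=1-\tfrac12\langle(I+A_\theta^{-1})^{-1}u_1,u_1\rangle+O(|u_1|^3).\end{aligned}$$
Under $\sigma$, the variable $u_1$ is uniform on the unit disk and independent of $\theta$. Hence, as $t\uparrow 1$,
$$\sigma\{h_{\psi E}\ge t\}=(2\kappa+o(1))(1-t),\qquad\kappa=\sqrt{(1+b_+^{-1})(1+b_-^{-1})}.$$
Now $b_+^{-1}+b_-^{-1}=2$ and $b_+\ne b_-$, so $\kappa<2$ by the AM–GM inequality. The body $K'=\operatorname{conv}(rB\cup\psi E)$ belongs to $\mathcal C_r$, and
$$M(K')/2=r+(\kappa+o(1))(1-r)^2 .$$
For $r$ close to $1$ this is smaller than the bound (13). So no toric body minimizes $M$ on $\mathcal C_r$. ∎
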